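\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{result}{Result}

\begin{document}

\title{Extracting the Dark Matter Mass from Single Stage Decays with Exact Recoil Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive exact sum rules for events in which two parents each decay to a massless visible particle and a dark matter particle. They determine both masses without a kinematic endpoint or a model of production. For isotropic decays they can be solved in closed form, and they remain exact under arbitrary kinematic cuts and Gaussian detector smearing. A second family holds for any spin, polarization and spin correlation, with a restricted class of cuts. We prove that the estimates from $N$ events converge to the true masses as $N^{-1/2}$, and that no faster rate is possible at finite resolution. For example, in a solvable model of 300 GeV parents produced in colored decays, $10^4$ uncut events determine a 150 GeV dark matter mass to 2--3\%. All results are analytic.
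\end{abstract}

\section{Introduction}

If the Large Hadron Collider (LHC) produces dark matter (DM), its mass will be needed to connect the signal with cosmology and direct detection. The measurement is hardest for single stage ($n=1$) decays, in which each of two parents of mass $m_p$ decays to one visible particle and an invisible child of mass $m_c$. Slepton pair production is the standard example. The visible momenta readily give $\mu=(m_p^2-m_c^2)/(2m_p)$. A second relation can come from the recoil against Up-Stream Radiation (USR), meaning initial state radiation or jets from earlier decays.

The established model independent methods take this relation from the boundary of phase space. They include the kink \cite{kink} in the endpoint of $M_{T2}$ \cite{MT2}, the $M_{T2}$ bowl \cite{bowls}, and the boundary fit of \cite{MP}. Ref.~\cite{review} reviews these and later developments. Cohen, Kuflik and Zurek \cite{CKZ} simulated the bowl with detector effects and found that about $10^4$ events give $m_c$ to $\mathcal O(10\%)$ for favorable masses. They also reported three limitations. Smearing pulls the estimate below the true mass, by an amount that must be taken from simulation. The errors fall more slowly than $N^{-1/2}$. Finally, the endpoint must be known beforehand, and a 5\% error in it can ruin the minimum. Matrix element methods \cite{MEM} use the whole distribution, but they assume a production model.

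Two other ideas are close to ours. Kawabata, Shimizu, Sumino and Yokoya \cite{weights} found weight functions of the lepton energy whose averages do not depend on the parent velocity; the energy peak of \cite{peak} has a similar invariance. These require unpolarized parents, receive corrections from acceptance cuts, and in our problem give only $\mu$. In addition, the ratio of missing momentum to recoil is known to approximate $m_c/m_p$ for compressed spectra \cite{RM}.

In this paper we construct weights that depend on both visible momenta and on the recoil, and whose averages vanish exactly at the true masses. Each is a differential operator applied to a free test function. The weights can therefore be confined to the region that passes the cuts, and smearing can be undone by a change of the operator. This removes the three limitations above. To our knowledge it is the first production independent determination of both masses in this topology that is proved to converge to the true values in the presence of cuts and smearing.

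We fix the kinematics in Sec.~\ref{sec:prelim}. Section~\ref{sec:rules} gives the sum rules and their statistical reach. Section~\ref{sec:errors} adds the detector and the cuts, and contains the main statement, Result~\ref{res:main}. We then conclude. The appendices derive the sum rules, the variances and the convergence rate.

\section{Kinematic Preliminaries}\label{sec:prelim}

The parents are on shell, with three-momenta $\vec k_1,\vec k_2$. The visible particles, which we call leptons, are massless, with momenta $\vec p_1,\vec p_2$ and energies $E_1,E_2$. The USR has transverse momentum $-\vec Q$, so that
\begin{equation}
\vec Q=\vec k_{1T}+\vec k_{2T}
\end{equation}
is observable. Events are independent. The distribution of $(\vec k_1,\vec k_2)$ is unknown, and is restricted only by the finite collider energy. We take $0<m_c<m_p$ and use the parameters $\theta=(\mu^2,r)$, where
\begin{equation}
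r=\frac{\mu}{m_p},\qquad m_p=\frac{\mu}{r},\qquad m_c=\frac{\mu}{r}\sqrt{1-2r}.
\label{eq:masses}
\end{equation}

A lepton emitted along the unit vector $\hat n$ in its parent's rest frame has laboratory momentum
\begin{equation}
\vec p=\vec a+L\hat n,\qquad \vec a=r\vec k=\mu\,\frac{\vec k}{m_p},\qquad L^2=\mu^2\,\mathbf 1+\vec a\,\vec a^{\,T},
\label{eq:boost}
\end{equation}
where $L$ is symmetric and positive. For any vector $\vec t$ it follows that
\begin{equation}
\vec t\cdot\vec p=\vec t\cdot\vec a+c\,\sqrt{\mu^2t^2+(\vec t\cdot\vec a)^2},
\label{eq:proj}
\end{equation}
with $c$ the cosine of the angle between $\hat n$ and $L\vec t$.

We call the decays \emph{isotropic} if, given the parent momenta, $\hat n_1$ and $\hat n_2$ are independent and uniform. Then $c$ is uniform on $[-1,1]$. This covers scalar parents, and spin-$\frac12$ parents whose decays conserve parity.

For parents of spin at most $s$, the joint density of the two directions is $\mathrm{Tr}[\rho\,\Gamma(\hat n_1)\otimes\Gamma(\hat n_2)]$. Here $\Gamma$ is the decay matrix, and the spin density matrix $\rho$ may depend on $\vec k_1,\vec k_2$ in any way. An operator on a spin-$s$ space carries angular momentum at most $2s$, so $\Gamma$ contains only spherical harmonics of degree at most $d\equiv2s$. After the azimuthal integrations, the density of $(c_1,c_2)$ is thus a polynomial of degree at most $d$ in each variable. This is all we use about spin.

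\section{Mass Determination from Sum Rules}\label{sec:rules}

In this section the detector is ideal and there are no cuts. We fix a transverse axis $x$ and write $\av{\cdots}$ for the expectation value.

\subsection{Isotropic Decays}

For each lepton, define operators on functions of its momentum,
\begin{equation}
H=1+\vec p\cdot\vec\nabla,\qquad
\vec V=\tfrac12\,\vec p\,H(H+1),\qquad
\vec D=H\vec\nabla-\tfrac12\,\vec p\,\nabla^2 .
\end{equation}
The last is a form of the light-cone derivative of Bargmann and Todorov \cite{BT}. Appendix~\ref{app:rules} shows that, at fixed $\vec k$ and for every smooth $\phi(\vec p\,)$,
\begin{equation}
r\,\vec k\,\av{H^2\phi}=\av{\vec V\phi}-\mu^2\av{\vec D\phi}.
\label{eq:one}
\end{equation}
The unobserved momentum $\vec k$ enters linearly, which lets us eliminate it. At fixed parent momenta, apply Eq.~(\ref{eq:one}) for the first lepton to $H_2^2\phi$, apply it for the second lepton to $H_1^2\phi$, and add. The parent momenta then occur only through $k_1^x+k_2^x=Q^x$, so we may average over them.

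\begin{result}\label{res:iso}
For isotropic decays, any production mechanism and any smooth function $\phi(\vec p_1,\vec p_2,\vec Q)$,
\begin{equation}
\av{(\mathcal V-\mu^2\mathcal D-r\,\mathcal B)\,\phi}=0,
\label{eq:master}
\end{equation}
where
\begin{equation}
\mathcal V=V_1^xH_2^2+V_2^xH_1^2,\qquad
\mathcal D=D_1^xH_2^2+D_2^xH_1^2,\qquad
\mathcal B=Q^xH_1^2H_2^2 .
\end{equation}
\end{result}

Each $\phi$ gives a linear equation for $(\mu^2,r)$ with measurable coefficients. Take $\phi=Q^x$ and $\phi=p_1^x+p_2^x$, and sum over two orthogonal transverse axes. With $\vec p_T=\vec p_{1T}+\vec p_{2T}$, the solution is
\begin{equation}
\boxed{\;r=\frac{\langle\vec Q\cdot\vec p_T\rangle}{\av{Q^2}},\qquad
\mu^2=\av{|\vec p_T-r\vec Q|^2}-\frac14\av{p_{1T}^2+p_{2T}^2}.\;}
\label{eq:closed}
\end{equation}
Together with Eq.~(\ref{eq:masses}), this gives both masses in closed form. The first equation is an exact counterpart, for any mass splitting, of the approximate relation in \cite{RM}.

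\subsection{Parents with Spin}

Polarization changes the mean lepton momentum, so it spoils Eq.~(\ref{eq:closed}). It does not move the ends of the interval in Eq.~(\ref{eq:proj}). Write $x_i=p_i^x$ and $q=Q^x$. The two ends of the range of $x_i$ have sum $2rk_i^x$ and product $-\mu^2$. At either end, therefore, $x_i-\mu^2/x_i=2rk_i^x$.

At fixed parent momenta the pair $(x_1,x_2)$ fills a rectangle. We have just seen that all four of its corners lie on the surface
\begin{equation}
C\equiv x_1+x_2-\mu^2\left(\frac1{x_1}+\frac1{x_2}\right)-2rq=0,
\label{eq:C}
\end{equation}
whatever the parent momenta are. Inside the rectangle the density is a polynomial. Repeated integration by parts leaves only corner terms, and a power of $C$ removes them (Appendix~\ref{app:rules}).

\begin{result}\label{res:spin}
For parents of spin at most $d/2$, with any production mechanism, polarization and spin correlation,
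\begin{equation}
\av{\frac{\partial^{d+1}}{\partial x_1^{d+1}}\frac{\partial^{d+1}}{\partial x_2^{d+1}}\left(C^{2d+1}\phi\right)}=0
\label{eq:spin}
\end{equation}
for every smooth $\phi(x_1,x_2,q)$ that vanishes with all its derivatives at $x_1x_2=0$.
\end{result}

For $x_1x_2>0$, the surface $C=0$ is the kinematic boundary of a one-dimensional projection like those in \cite{bowls,MP}. Equation~(\ref{eq:spin}) does not require us to locate that boundary, and $\phi$ may be supported far from it.

\subsection{Statistical Analysis of the Sum Rules}\label{sec:stat}

Replace the expectation values in Eq.~(\ref{eq:closed}) by averages over $N$ events. The estimates are asymptotically Gaussian about the true values. Let $\vec u_i=\vec k_{iT}/m_p$ and $\vec w=\vec Q/m_p$. Appendix~\ref{app:var} shows that the covariances of $\delta r/r$ and $\delta\mu/\mu$ are $1/N$ times
\begin{align}
A_{rr}&=\frac{\sum_i\av{w^2+(\vec w\cdot\vec u_i)^2}}{3\av{w^2}^2},\qquad
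A_{r\mu}=-\frac{\sum_i\av{(\vec w\cdot\vec u_i)(1+u_i^2)}}{12\av{w^2}},\nonumber\\
A_{\mu\mu}&=\av{\frac{89}{360}+\frac{13}{90}(u_1^2+u_2^2)+\frac1{30}(u_1^4+u_2^4)+\frac19(\vec u_1\cdot\vec u_2)^2}.
\label{eq:A}
\end{align}
Production thus affects the size of the error but not the central value. From Eq.~(\ref{eq:masses}),
\begin{equation}
\frac{\delta m_c}{m_c}=\sqrt{\frac{A_{\mu\mu}-2KA_{r\mu}+K^2A_{rr}}{N}},\qquad K=\frac{m_p^2+m_c^2}{2m_c^2}.
\label{eq:err}
\end{equation}
The same formula with $K=1$ gives $\delta m_p/m_p$.

For a solvable benchmark, let each parent come from the isotropic decay of a colored state of mass $m_{\rm col}$ that has no transverse momentum. Its momentum in that state's rest frame is $\kappa m_p$, with $\kappa=(m_{\rm col}^2-m_p^2)/(2m_{\rm col}m_p)$. The $\vec u_i$ are independent, with $\av{u_i^2}=2\kappa^2/3$ and $\av{u_i^4}=8\kappa^4/15$. Hence
\begin{equation}
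A_{rr}=\frac1{2\kappa^2}+\frac{17}{60},\quad
A_{r\mu}=-\frac1{12}-\frac{\kappa^2}{15},\quad
A_{\mu\mu}=\frac{89}{360}+\frac{26\kappa^2}{135}+\frac{122\kappa^4}{2025}.
\end{equation}
Table~\ref{tab:reach} evaluates these for the cascade masses used in \cite{CKZ}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m_{\rm col}$ & $A_{rr}$ & $A_{r\mu}$ & $A_{\mu\mu}$ & $\delta m_p/m_p$ & $\delta m_c/m_c$\\
\hline
600 GeV & 1.172 & $-0.121$ & 0.375 & 1.3\% & 2.9\%\\
1000 GeV & 0.501 & $-0.237$ & 1.009 & 1.4\% & 2.3\%\\
1400 GeV & 0.384 & $-0.414$ & 2.681 & 2.0\% & 2.7\%\\
\hline
\end{tabular}
\caption{Asymptotic statistical errors of Eq.~(\ref{eq:closed}) for $m_p=300$ GeV, $m_c=150$ GeV and $N=10^4$, with isotropic decays, an ideal detector and no cuts.}
\label{tab:reach}
\end{table}

Initial state radiation alone gives a softer recoil. As an illustration, write $\vec u_{1,2}=\vec w/2\pm\vec v$, with $\vec v$ azimuthally symmetric and independent of $\vec w$. Take $\av{Q^2}^{1/2}=120$ GeV, $\av{w^4}=15\av{w^2}^2$, $\av{v^2}=1$ and $\av{v^4}=4$. For the same masses and $N$ we find $(A_{rr},A_{r\mu},A_{\mu\mu})=(8.75,-0.30,1.26)$ and $\delta m_c/m_c=7.6\%$. These moments are chosen by hand and are not a QCD prediction.

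\section{Sources of Error}\label{sec:errors}

\subsection{Detector Effects}\label{sec:det}

We model the measured momenta as $\lambda_i\vec p_i$ and $\vec Q+\vec\zeta$. The variables $\lambda_1,\lambda_2,\vec\zeta$ are independent of each other and of the event, and $\vec\zeta$ has mean zero and known variance $\sigma^2$ per component. For the closed form solution no more is needed than the first two moments of $\lambda_i$. In terms of measured momenta, Eq.~(\ref{eq:closed}) becomes
\begin{equation}
r=\frac{\langle\vec Q\cdot\vec p_T\rangle}{\av\lambda(\av{Q^2}-2\sigma^2)},\quad
\mu^2=\frac{3\av{p_{1T}^2+p_{2T}^2}}{4\av{\lambda^2}}+\frac{2\av{\vec p_{1T}\cdot\vec p_{2T}}}{\av\lambda^2}-\frac{r\langle\vec Q\cdot\vec p_T\rangle}{\av\lambda}.
\end{equation}

For general $\phi$ we take $\vec\zeta$ to be Gaussian, and $\ln\lambda_i$ to be Gaussian with mean zero and known variance $\epsilon^2$. We then correct the weights, in the spirit of the corrected scores used in statistics \cite{scores}. Let $S_i(\lambda)$ replace $\vec p_i$ by $\lambda\vec p_i$ in the argument of a function. The operators in Eqs.~(\ref{eq:master}) and (\ref{eq:spin}) are finite sums of terms $(Q^x)^lO$. In each term $O$ acts on the lepton momenta and is homogeneous of some integer degree $\nu_i$ in each, meaning $S_i(\lambda)O=\lambda^{\nu_i}OS_i(\lambda)$.

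\begin{result}\label{res:det}
For test functions of compact support away from $\vec p_i=0$ (or $x_i=0$), Results \ref{res:iso} and \ref{res:spin} hold exactly for the measured momenta after the replacement
\begin{equation}
(Q^x)^l\,O\;\longrightarrow\;\left(Q^x-\sigma^2\frac{\partial}{\partial Q^x}\right)^{l}O\prod_{i=1,2}e^{-\nu_i^2\epsilon^2/2}\,S_i\big(e^{-\nu_i\epsilon^2}\big).
\label{eq:dress}
\end{equation}
\end{result}

To see this, let $T\phi$ be the average of $\phi$ over the smearing, as a function of the true momenta. Gaussian integration by parts gives $T(Q^x-\sigma^2\partial_{Q^x})\phi=Q^xT\phi$. For $z=\ln\lambda_i$, completing the square gives $\av{e^{\nu z}F(z-\nu\epsilon^2)}=e^{\nu^2\epsilon^2/2}\av{F(z)}$. Together these show that a corrected operator $\widetilde{\mathcal O}$ and the original $\mathcal O$ obey $T\widetilde{\mathcal O}=\mathcal OT$. Therefore
\begin{equation}
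\langle\widetilde{\mathcal O}\phi\rangle_{\rm measured}=\av{\mathcal O\,T\phi}_{\rm true},
\label{eq:inter}
\end{equation}
for any trial value of $\theta$. The right side vanishes at the true value, because $T\phi$ is itself an allowed test function. In particular, the log-normal tails make $T\phi$ vanish faster than any power at $x_i=0$, along with its derivatives.

\subsection{Background Contamination and Cuts}

The corrected operators are still local, apart from the rescalings by $e^{\nu_i\epsilon^2}$. These are only 0.04\% per unit of $\nu_i$ for 2\% resolution. Call a nonempty open set of measured momenta a \emph{window} if it passes all the cuts, and still does so after these finitely many rescalings. We exclude $\vec p_i=0$ (or $x_i=0$) from it. If $\phi$ is supported in a window, the weight $\psi=\widetilde{\mathcal O}\phi$ vanishes on every rejected event. The sum of $\psi$ over accepted events then has mean zero at the true masses, with no acceptance correction.

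For isotropic decays the window lies in the full space $(\vec p_1,\vec p_2,\vec Q)$. It can respect rapidity and $p_T$ cuts, a $Z$ veto, and cuts on missing momentum and $M_{T2}$. These include the kinematic cuts that removed the $t\bar t$ background in \cite{CKZ}. A selection that is independent of the decay angles and the smearing, as we take a $b$ veto to be, only changes the unknown parent distribution. We assume that the window is free of background. A known background could instead be subtracted, since the sums are linear in the data.

For general spin the window lies in $(x_1,x_2,q)$, and every event with these values must be accepted. For example, put $y=x_1+x_2-q$ and require
\begin{equation}
x_1,x_2>40\mbox{ GeV},\qquad y>100\mbox{ GeV},\qquad \frac{4x_1x_2\,y}{x_1+x_2}>(100\mbox{ GeV})^2.
\end{equation}
This implies the lepton $p_T$, missing momentum and $M_{T2}$ cuts of \cite{CKZ}. The last follows because a massless trial child has $M_T^2\ge4x_i\max(-p_x^{{\rm miss}(i)},0)$, and the two trial components sum to $-y$. A rapidity cut or a $Z$ veto is not implied by these conditions.

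It remains to show that the sum rules in a window single out the true masses. Choose a sequence $\phi_j$ that is dense in the smooth functions of compact support in the window. The corrected weights $\psi_j(\theta)$ are polynomials in $\theta$, whose coefficients are bounded in magnitude by constants $b_j$. Choose $c_j>0$ with $\sum_jc_jb_j^2<\infty$. Let $\hat\theta$ minimize
\begin{equation}
\sum_jc_j\Big(\sum_{\rm accepted\ events}\psi_j(\theta)\Big)^2
\label{eq:fit}
\end{equation}
over a compact subset of $\{\mu^2>0,\ 0<r<1/2\}$ that contains the true value. This is a generalized method of moments \cite{GMM}, and none of its ingredients refers to production.

\begin{result}\label{res:main}
Let $\epsilon,\sigma>0$, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] The decays are isotropic and $Q^x\neq0$ with positive probability. The window is arbitrary.
\item[(b)] The spin is at most $d/2$, and $(k_1^x,k_2^x)$ has a probability density. The window meets a quadrant of the $(x_1,x_2)$ plane such that, with positive probability, the decay density is nonzero at the corner of the rectangle in that quadrant.
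\end{itemize}
Then the masses obtained from Eq.~(\ref{eq:fit}), for $N$ events before cuts, satisfy
\begin{equation}
\av{(\hat m_p-m_p)^2+(\hat m_c-m_c)^2}\le\frac{\rm const}{N}.
\end{equation}
\end{result}

The proof is in Appendix~\ref{app:conv}. For spin $\frac12$, the corner condition holds automatically when the window meets all four quadrants, since a bilinear density cannot vanish at all four corners. The constant depends on the window, the weights, the resolution and the true distribution. It will be large for a window that holds few events.

\subsection{Dependence on the Recoil}

The rate $N^{-1/2}$ cannot be improved by any estimator built from the leptons and the recoil. Consider isotropic decays. Hold $\mu$ and the distribution of parent velocities fixed, and multiply $m_p$ by $1+\delta$. By Eq.~(\ref{eq:boost}) the lepton momenta do not change, while $\vec Q\to(1+\delta)\vec Q$.

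The Kullback--Leibler divergence between the two measured samples is at most $N\delta^2\av{Q^2}/(2\sigma^2)$. For
\begin{equation}
\delta=\frac{\sigma}{\sqrt{N\av{Q^2}}},
\end{equation}
Pinsker's inequality bounds their total variation distance by $1/2$. In one of the two models, every estimator therefore misses $m_p$ by at least $\delta\,m_p/2$ with probability at least $1/4$. This bound is empty for a perfect detector, and we make no claim against boundary methods in that limit.

The same rescaling shows that $m_p$ cannot be found without USR unless production is modeled. It also shows that an error in the recoil scale mimics a change in the masses, for any production independent method. A 1\% scale error shifts $m_c$ by $K\times1\%$, which is 2.5\% for the masses in Table~\ref{tab:reach}.

\section{Discussion and Conclusions}

We have shown that the parent and DM masses in single stage decays are fixed by exact sum rules in the lepton momenta and the recoil. Unlike the $M_{T2}$ bowl studied in \cite{CKZ}, the resulting estimates need no endpoint as input, have no limiting offset from the modeled smearing, and converge at the optimal rate $N^{-1/2}$. For isotropic decays this holds under arbitrary kinematic cuts. For general spin it holds under cuts that admit a window in one transverse projection.

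The errors of 2--3\% in Table~\ref{tab:reach} are below the $\mathcal O(10\%)$ quoted in \cite{CKZ} for a similar number of events, but the two are not like for like. The table uses hard USR, isotropic decays, an ideal detector and no cuts. With initial state radiation alone, our illustration is of the same order as their result. Errors of a few percent have also been reported for other spectra \cite{bowls,MP}. What we establish beyond these works is exactness and the rate of convergence. We have run no simulation, and we have not evaluated the constant in Result~\ref{res:main} for realistic cuts or polarized parents, where the derivatives in the weights may be costly.

Finite widths, final state radiation and a detector response outside the model of Sec.~\ref{sec:det} would give corrections that we have not computed. An exact treatment of rapidity cuts for polarized parents also remains open. Since the sum rules apply to dileptonic $t\bar t$ events, with $W$ parents and $d=2$, existing data could be used to study several of these effects.

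\appendix

\section{Derivation of the Sum Rules}\label{app:rules}

\subsection{Isotropic Decays}

Fix $\vec k$. By Eq.~(\ref{eq:proj}), $\vec t\cdot\vec p$ is uniform on an interval whose ends $e_\pm$ have sum $2\,\vec t\cdot\vec a$ and product $-\mu^2t^2$. Hence $\av{(\vec t\cdot\vec p\,)^j}=h_j/(j+1)$, where $h_j=(e_+^{j+1}-e_-^{j+1})/(e_+-e_-)$ and
\begin{equation}
F\equiv\sum_{j\ge0}h_jz^j=\frac1{1-2z\,\vec t\cdot\vec a-\mu^2t^2z^2}.
\end{equation}
Differentiating in $\vec t$ gives $\av{\vec p\,(\vec t\cdot\vec p\,)^j}=\vec\nabla_th_{j+1}/[(j+1)(j+2)]$.

The operator $H$ multiplies a homogeneous function of degree $j$ by $j+1$. For $\phi=(\vec t\cdot\vec p\,)^j$, with $h_{-1}=0$, we thus have
\begin{equation}
\av{H^2\phi}=(j+1)h_j,\quad
\av{\vec V\phi}=\tfrac12\vec\nabla_th_{j+1},\quad
\av{\vec D\phi}=j\,\vec t\,h_{j-1}-\tfrac12t^2\vec\nabla_th_{j-1}.
\end{equation}
Insert these in Eq.~(\ref{eq:one}), multiply by $z^j$ and sum over $j$. The statement to be proved becomes
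\begin{equation}
(\vec a+\mu^2z\,\vec t\,)\,\partial_z(zF)=\frac{1+\mu^2t^2z^2}{2z}\,\vec\nabla_tF .
\end{equation}
This holds because $\partial_z(zF)=(1+\mu^2t^2z^2)F^2$ and $\vec\nabla_tF=2z(\vec a+\mu^2z\,\vec t\,)F^2$.

Powers of linear forms span the polynomials. Polynomials approximate any function that is smooth near the compact ellipsoid (\ref{eq:boost}), together with its first two derivatives. So Eq.~(\ref{eq:one}) holds for all such $\phi$.

\subsection{General Spin}

Fix the parent momenta, and hence $q$. Let $f(x_1,x_2)$ be the density on the rectangle, and write $\partial_i=\partial/\partial x_i$. By Sec.~\ref{sec:prelim}, $\partial_i^{d+1}f=0$. The upper end of each interval is positive and the lower end is negative. For any smooth $\Phi$, integrating by parts $d+1$ times in each variable gives
\begin{equation}
\av{\partial_1^{d+1}\partial_2^{d+1}\Phi}
=\sum_{\rm corners}{\rm sgn}(x_1x_2)\sum_{j,l=0}^d(-1)^{j+l}\,(\partial_1^j\partial_2^lf)\,(\partial_1^{d-j}\partial_2^{d-l}\Phi).
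\label{eq:corner}
\end{equation}
At most $2d$ derivatives act on $\Phi$ on the right. For $\Phi=C^{2d+1}\phi$, each term therefore retains a factor of $C$, which vanishes at the corners. Averaging over the parent momenta proves Eq.~(\ref{eq:spin}).

\section{Variance of the Closed Form Solution}\label{app:var}

The estimates set to zero the sample means of
\begin{equation}
\psi_1=\vec Q\cdot(\vec p_T-r\vec Q),\qquad
\psi_2=|\vec p_T-r\vec Q|^2-\tfrac14(p_{1T}^2+p_{2T}^2)-\mu^2 .
\end{equation}
The derivative $\partial\psi_2/\partial r=-2\psi_1$ has mean zero. To leading order, $\delta r/r$ is therefore the sample mean of $\psi_1/(\mu m_p\av{w^2})$, and $\delta\mu/\mu$ is that of $\psi_2/(2\mu^2)$. Both weights are bounded, so the central limit theorem applies.

Write $\vec p_{iT}=\mu(\vec u_i+\vec e_i)$. At fixed parent momenta the $\vec e_i$ are independent and symmetric about zero. Their covariances are $M_i/3$, where $M_i=\mathbf 1+\vec u_i\vec u_i^{\,T}$ is a $2\times2$ matrix. Then
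\begin{align}
\frac{\psi_1}{\mu m_p}&=\vec w\cdot(\vec e_1+\vec e_2),\\
\frac{\psi_2}{\mu^2}&=\sum_i\left[\frac34\Big(e_i^2-\frac13{\rm tr}M_i\Big)-\frac12\,\vec u_i\cdot\vec e_i\right]+2\,\vec e_1\cdot\vec e_2 .
\label{eq:psi2}
\end{align}
Both have conditional mean zero. The five terms of Eq.~(\ref{eq:psi2}) are mutually uncorrelated, by independence and symmetry.

For a uniform unit vector and a symmetric matrix $J$, the variance of $\hat n^TJ\hat n$ is $\frac2{15}[{\rm tr}J^2-\frac13({\rm tr}J)^2]$. For $e_i^2$ the eigenvalues of $J$ are $1+u_i^2$, $1$ and $0$. The three types of term in Eq.~(\ref{eq:psi2}) therefore have variances
\begin{equation}
\frac{1+u_i^2+u_i^4}{20},\qquad \frac{u_i^2+u_i^4}{12},\qquad \frac49\left[2+u_1^2+u_2^2+(\vec u_1\cdot\vec u_2)^2\right].
\end{equation}
The variance of $\psi_1/(\mu m_p)$ is $\frac13\sum_i\vec w^{\,T}M_i\vec w$, and its covariance with $\psi_2/\mu^2$ is $-\frac16\sum_i\vec w^{\,T}M_i\vec u_i$. Averaging over the parent momenta gives Eq.~(\ref{eq:A}).

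\section{Convergence with Cuts and Smearing}\label{app:conv}

Let $\theta_0$ be the true value, and let $Z(\theta)$ be the square-summable vector with components $\sqrt{c_j}\av{\psi_j(\theta)}$. By Result~\ref{res:det}, $Z(\theta_0)=0$. We show that $Z$ has no other zero and that its derivative at $\theta_0$ is injective. The rate then follows.

The $\phi_j$ are dense, so if $Z$ or one of its directional derivatives vanishes, the corresponding average vanishes for every test function in the window. We extend such statements beyond the window as follows.

\medskip\noindent
\emph{Continuation.} Let $\Lambda$ be a compactly supported distribution and $G$ a nondegenerate Gaussian. If $\Lambda(G*\chi)=0$ for all test functions $\chi$ supported in a nonempty open set, then $\Lambda=0$. Indeed, $G*\Lambda$ is real analytic and vanishes on that set, so it vanishes everywhere. The Fourier transform of $G$ has no zeros, which gives $\Lambda=0$.

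\subsection{Isotropic Decays}

Here $Z$ is affine in $\theta$, so the two properties are the same. Suppose that $Z(\theta)=0$ with $\theta-\theta_0=(\alpha,\beta)$.

The window contains the product of an open set of lepton directions and an open set in $\xi=(\ln E_1,\ln E_2,\vec Q)$. Choose a smooth nonzero function $g\ge0$ of the directions, supported in the first set, such that $p_1^x$ has a fixed sign on its support. Each lepton direction has a positive density, so $\av g>0$ for every value of the parent momenta.

Smearing leaves directions alone and acts on $\xi$ as a Gaussian convolution. Define
\begin{equation}
\Lambda(\chi)=\av{(\alpha\mathcal D+\beta\mathcal B)\,g\,\chi(\xi)}_{\rm true}.
\end{equation}
This has compact support, since bounded parent momenta keep $E_i$ away from zero and infinity. By Eqs.~(\ref{eq:master}) and (\ref{eq:inter}), $\Lambda(G*\chi)=0$ for $\chi$ supported in the second set. Continuation gives $\Lambda=0$.

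Now take $\chi=(\ln E_1)/E_1$. For $\phi=g\chi$ we have $H_1\phi=g/E_1$, $H_1^2\phi=0$ and $H_2\phi=\phi$. Thus $\mathcal B\phi=0$, and Eq.~(\ref{eq:master}) gives
\begin{equation}
\mu^2\av{\mathcal D\phi}=\av{\mathcal V\phi}=\tfrac12\av{g\,p_1^x/E_1}\neq0 .
\end{equation}
Hence $\alpha=0$. Next, $\chi=Q^x$ gives $\beta\av{g\,(Q^x)^2}=0$, so $\beta=0$.

\subsection{General Spin}

Work in the quadrant specified in (b), with coordinates $\xi=(\ln|x_1|,\ln|x_2|,q)$. Let $C_\theta$ be Eq.~(\ref{eq:C}) at a trial value, let $C_0=C_{\theta_0}$, and define
\begin{equation}
\Lambda_\theta(\phi)=\av{\partial_1^{d+1}\partial_2^{d+1}(C_\theta^{2d+1}\phi)}_{\rm true}.
\end{equation}
By Eq.~(\ref{eq:corner}), $\Lambda_\theta$ and its $\theta$ derivatives are supported on the possible corners, which lie in a compact part of the quadrant. By Eq.~(\ref{eq:inter}) and continuation, it is enough to show that $\Lambda_\theta\neq0$ for $\theta\neq\theta_0$, and that no directional derivative of $\Lambda_\theta$ vanishes at $\theta_0$.

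For $\Phi=C_0^{2d}h$, only the term $j=l=0$ survives in Eq.~(\ref{eq:corner}). For $h$ supported in the quadrant,
\begin{equation}
\av{\partial_1^{d+1}\partial_2^{d+1}(C_0^{2d}h)}=\pm(2d)!\,\Big\langle f\,h\prod_{i=1,2}\big(1+\mu^2/x_i^2\big)^d\Big\rangle_{\rm corner}.
\label{eq:pos}
\end{equation}
The right side is an average over parent momenta, evaluated at the corner in this quadrant. By assumption (b) it is nonzero whenever $h>0$ almost surely at that corner.

For $\theta-\theta_0=(\alpha,\beta)\neq0$, put $\Delta=C_\theta-C_0$. At the corner we can eliminate $q$ using $C_0=0$, which gives
\begin{equation}
\Delta=(x_1+x_2)\left[-\frac\beta r+\frac{\mu^2\beta/r-\alpha}{x_1x_2}\right].
\end{equation}
This vanishes only on a set of zero area. The corner has a probability density, because its coordinates are smooth, strictly increasing functions of $k_1^x$ and $k_2^x$. So $\Delta\neq0$ almost surely.

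In what follows, multiply each test function by a cutoff equal to one near the possible corners. The choice $\phi=C_0^{2d}C_\theta$ turns $\Lambda_\theta(\phi)$ into Eq.~(\ref{eq:pos}) with $h=C_\theta^{2d+2}$, which equals $\Delta^{2d+2}$ at the corner. Hence $\Lambda_\theta\neq0$. The derivative at $\theta_0$ along $(\alpha,\beta)$ is $(2d+1)\av{\partial_1^{d+1}\partial_2^{d+1}(C_0^{2d}\Delta\,\phi)}$. For $\phi=\Delta$ this is a multiple of Eq.~(\ref{eq:pos}) with $h=\Delta^2$, so it too is nonzero.

\subsection{The Rate}

The two properties, with compactness of the parameter set, give $\|Z(\theta)\|\ge\gamma|\theta-\theta_0|$ for some $\gamma>0$. Let $Z_N$ be the sample version of $Z$, in which rejected events contribute zero. Equation~(\ref{eq:fit}) equals $N^2\|Z_N\|^2$.

Put $R_N=\sup_\theta\|Z_N(\theta)-Z(\theta)\|$. The difference $Z_N-Z$ is a polynomial in $\theta$ of fixed degree. Each of its coefficients is a mean of $N$ independent, bounded vectors with zero expectation. Hence $\av{R_N^2}\le{\rm const}/N$. Since $\hat\theta$ minimizes $\|Z_N\|$,
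\begin{equation}
\gamma|\hat\theta-\theta_0|\le\|Z(\hat\theta)\|\le\|Z_N(\hat\theta)\|+R_N\le\|Z_N(\theta_0)\|+R_N\le2R_N .
\end{equation}
The masses in Eq.~(\ref{eq:masses}) are Lipschitz functions of $\theta$ on the parameter set. This proves Result~\ref{res:main}.

\end{document}
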